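# Buchsteiner loops: all nuclear quotients, the free loops, and all identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csörgő, Drápal and Kinyon proved that a Buchsteiner loop $Q$ modulo its nucleus $N$ is an abelian group of exponent dividing 4, and that exponent 4 occurs. We determine exactly which groups $Q/N$ occur and, for each of them, which associator subloops and associator maps occur. We construct the free Buchsteiner loops by a closed formula and determine all identities of the variety. An identity holds in every Buchsteiner loop if and only if it holds in all groups and in three explicit loops, and this can be decided in polynomial time. The same method gives the free conjugacy closed loops, which settles that case of a problem of Drápal.

## 1. Introduction

A loop is a *Buchsteiner loop* if it satisfies
$$x\backslash(xy\cdot z)=(y\cdot zx)/x .$$
It is *conjugacy closed* (CC) if its left translations are closed under conjugation, and so are its right translations. We write $N(Q)$ for the nucleus, $Z(Q)$ for the centre, and $A(Q)$ for the least normal subloop whose quotient is a group. Associators are defined by $xy\cdot z=(x\cdot yz)[x,y,z]$. The cyclic group of order $m$ is $C_m$.

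### Known results

Let $Q$ be a Buchsteiner loop.

* Csörgő, Drápal and Kinyon [CDK] proved that $Q/N(Q)$ is an abelian group of exponent dividing 4. They constructed examples with quotients $C_4\times C_4$ and $C_4\times C_2$, and noted that no general construction was known in exponent 4.
* Csörgő and Drápal proved that $Q/Z(Q)$ is CC [CD1], and gave a general construction in exponent 2 [CD2].
* Drápal and Kinyon [DK1] developed the associator calculus in three variables. They proved that $|Q|\ge32$ if $Q$ is not CC, and that $|Q|\ge 64$ if some square is not nuclear. They also constructed all non-CC examples of order 32. In [DK2] they characterized the Buchsteiner loops with nuclear squares as those that are also Osborn loops.

For CC loops, Basarab [Ba] proved that $Q/N(Q)$ is an abelian group, and the associator calculus is developed in [KKP, KK]. Drápal [Dr] posed the problem of characterizing the free Moufang, Bol, CC and left CC loops.

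To my knowledge, for neither Buchsteiner nor CC loops was there a description of the free loops or a procedure for deciding identities.

### New results

For an abelian group $B$, let $M(B)$ be the $\mathbb ZB$-module generated by symbols $f(x,y,z)$, for $x,y,z\in B$, subject to two rules. First, $f$ satisfies the derivation rule $d(xy)=y\,d(x)+d(y)$ in each variable. Second,
$$x\,f(x,y,z)=-f(y,z,x).\tag{1.1}$$

The first theorem replaces the necessary condition and the examples of [CDK] by a classification.

**Theorem A.**

1. A group $B$ is isomorphic to $Q/N(Q)$ for some Buchsteiner loop $Q$ if and only if $B$ is abelian, $B^4=1$ and $B\not\cong C_4$. If such a $B$ is finite, $Q$ can be chosen of 2-power order.
2. Fix such a $B$. The pairs (module $A(Q)$, associator map) of the Buchsteiner loops with $Q/N(Q)=B$ are, up to isomorphism, exactly the pairs $(M(B)/U,\ f\bmod U)$, where $U$ is a submodule containing none of the sets $f(x,B,B)$ with $x\neq1$. The submodule $U=0$ has this property.
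3. If $B=C_4^a\times C_2^b$ and $n=a+b$, then as an abelian group
$$M(B)\cong \mathbb Z^{2^n-1}\times C_2^{\,(a+1)\binom n2+\binom b3}.$$

**Theorem B.** The free Buchsteiner loop on any set is given by the closed formula of Theorem 3.2. It embeds in a direct product of finite Buchsteiner loops of 2-power order. For $2\le n<\infty$, the free loop $E_n$ of rank $n$ satisfies
$$E_n/N(E_n)\cong C_4^n,\qquad A(E_n)\cong\mathbb Z^{2^n-1}\times C_2^{(n^3-n)/2},\qquad Z(E_n)\cong C_2^{\,n^2(n-1)/2}.$$
Its nucleus is the direct product of $A(E_n)$ and a free group of rank $1+4^n(n-1)$.

The structure theorems of [CDK] and [CD1] assert particular identities, such as $[x^4,y,z]=1$. The next theorem determines all identities. The loops $W(\mathbb Z)$, $L_{32}$ and $L_{64}$ are defined in Section 4.

**Theorem C.**

1. A loop identity holds in all Buchsteiner loops if and only if it holds in all groups and in $W(\mathbb Z)$, $L_{32}$ and $L_{64}$. None of these three loops can be omitted.
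2. Whether an identity holds in all Buchsteiner loops is decidable in time polynomial in its length.
3. Every proper subvariety of Buchsteiner loops that contains all groups satisfies at least one of
$$\text{(I) }[x,y,z]^m=1\text{ for some fixed }m\ge1,\qquad \text{(II) }[x^2,y,z]=1,\qquad \text{(III) }[x,y,z]=[z,y,x].$$
4. Every variety of Buchsteiner loops that contains all groups is finitely based.

**Theorem D.** Let $F$ be the free group on generators $t_i$. Let $I$ be the ideal generated by the elements $t_i-1$ in the commutative Laurent polynomial ring $\mathbb Z[t_i^{\pm1}]$, and let $\bar x$ be the Laurent monomial determined by $x\in F$. The free CC loop on the generators $(t_i,0)$ is $F\times I^3$ with product
$$(x,a)(y,b)=\Bigl(xy,\ \bar y a+b+(\bar x-1)\Bigl(\bar y-1-\sum_i(t_i-1)\frac{\partial\bar y}{\partial t_i}\Bigr)\Bigr).$$
It is residually finite. An identity holds in all CC loops if and only if it holds in all groups and in the loop $W(\mathbb Q)$ of Section 4. This is decidable in polynomial time.

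The loop theory that we import is stated in Proposition 2.1. In particular we use, and do not reprove, the theorem that $Q/N(Q)$ is an abelian group.

## 2. Forms and extensions

Let $B$ be a multiplicative abelian group and $A$ an additive $B$-module. A *form* is a map $f:B^3\to A$ that satisfies the derivation rule in each variable. It is a *Buchsteiner form* if it also satisfies (1.1). Thus $M(B)$ carries the universal Buchsteiner form on $B$.

Let $I_B$ be the augmentation ideal of $\mathbb ZB$. It has $\mathbb Z$-basis $\{x-1:x\ne1\}$, and $y(x-1)=(xy-1)-(y-1)$. Hence forms correspond to $\mathbb ZB$-trilinear maps $\langle\ ,\ ,\ \rangle:I_B\times I_B\times I_B\to A$ through
$$\langle x-1,y-1,z-1\rangle=f(x,y,z).$$

By the derivation rule, the additive span of the values of $f$ is a submodule. The *radical* $\operatorname{rad}f$ is the subgroup of those $x\in B$ such that $f$ vanishes whenever one argument is $x$. For a Buchsteiner form, (1.1) shows that $x\in\operatorname{rad}f$ if and only if $f(x,B,B)=0$.

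**Proposition 2.1 (known).** Let $Q$ be a loop with nucleus $N$.

(a) Suppose that $N$ is normal and $Q/N$ is an abelian group. Then $A(Q)$ is the group generated by the associators, and it lies in the centre of $N$. It is a $Q/N$-module under $a\mapsto x\backslash(ax)$, and associators depend only on cosets of $N$. The loop $Q$ is Buchsteiner if and only if its associator map satisfies (1.1), and it is CC if and only if its associator map is symmetric.

(b) If $Q$ is Buchsteiner or CC, then the hypothesis of (a) holds, and the associator map $(Q/N)^3\to A(Q)$ is a form.

See [CDK, Theorem 5.3, Lemmas 7.1, 7.3, 7.10 and Proposition 7.5] and [KK, Theorem 1.1 and Lemmas 2.5–2.9].

The following way of relating associators to coboundaries goes back to Eilenberg and MacLane [EM]. Let $\pi:G\to B$ be a surjective group homomorphism, so that $G$ acts on $A$. Let $g:G^2\to A$ satisfy $g(1,x)=g(x,1)=0$. Define $G\ltimes_gA$ to be the set $G\times A$ with product
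$$(x,a)(y,b)=(xy,\ ya+b+g(x,y)).\tag{2.1}$$
This is a loop with identity $(1,0)$. Its divisions are
$$\begin{aligned}(x,a)\backslash(xy,c)&=(y,\ c-ya-g(x,y)),\\ (xy,c)/(y,b)&=(x,\ y^{-1}(c-b-g(x,y))).\end{aligned}\tag{2.2}$$
We identify $A$ with $1\times A$, and put
$$\delta g(x,y,z)=g(xy,z)+z\,g(x,y)-g(x,yz)-g(y,z).$$

**Lemma 2.2.** Suppose that $\delta g(x,y,z)=f(\pi x,\pi y,\pi z)$ for a form $f$, and let $Q=G\ltimes_gA$. Then $Q$ has associator map $f$, and $Q/N(Q)\cong B/\operatorname{rad}f$. The module $A(Q)$ is the span of the values of $f$. If $f$ is a Buchsteiner form then $Q$ is Buchsteiner, and if $f$ is symmetric then $Q$ is CC.

*Proof.* By (2.1), the associator of $(x,a),(y,b),(z,c)$ is $(1,\delta g(x,y,z))$. So $N(Q)$ is the kernel of $Q\to B/\operatorname{rad}f$. Also $(1,a)(y,b)=(y,b)(1,ya)$, so the action in Proposition 2.1 is the given action. Now apply Proposition 2.1(a). ∎

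## 3. Every form is an associator map

Let $F$ be the free group on $\{t_i:i\in X\}$ and let $H$ be its abelianization. Put $R=\mathbb ZH$, $I=I_H$ and $u_i=t_i-1$. We use the same letter for an element of $F$ and for its image in $H\subset R$.

We compare two kinds of derivative $F\to R$. The abelianized Fox derivative $\partial_i$ [Fo] is determined by $\partial_it_j=\delta_{ij}$ and $\partial_i(yz)=z\,\partial_iy+\partial_iz$. It satisfies
$$z-1=\sum_i(\partial_iz)\,u_i,$$
since both sides are derivations in $z$ that agree on the generators. The ordinary partial derivative $D_iy=\partial y/\partial t_i$ of the Laurent monomial $y$ satisfies $D_i(yz)=zD_iy+yD_iz$.

Both $\partial_iy$ and $D_iy$ have augmentation equal to the exponent sum of $t_i$ in $y$. Hence
$$q_i(y):=\partial_iy-D_iy\in I .$$
For a given $y$, only finitely many $q_i(y)$ are nonzero, and $q_i(1)=0$. The two product rules give
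$$y\,q_i(z)+z\,q_i(y)-q_i(yz)=(y-1)\,\partial_iz.\tag{3.1}$$

**Theorem 3.1.** Let $f:H^3\to A$ be a form, and define
$$g(x,y)=\sum_i\langle x-1,\ q_i(y),\ u_i\rangle\qquad(x,y\in F).\tag{3.2}$$
Then $\delta g=f$. Consequently, every Buchsteiner form $f$ on any abelian group $B$ is the associator map of a Buchsteiner loop $Q$ with $Q/N(Q)\cong B/\operatorname{rad}f$ and with $A(Q)$ the span of the values of $f$.

*Proof.* Clearly $g(1,x)=g(x,1)=0$. Since $(xy-1)-(y-1)=y(x-1)$, trilinearity over $R$ and (3.1) give
$$\begin{aligned}\delta g(x,y,z)&=\sum_i\langle x-1,\ yq_i(z)+zq_i(y)-q_i(yz),\ u_i\rangle\\&=\Bigl\langle x-1,\ y-1,\ \sum_i(\partial_iz)u_i\Bigr\rangle=f(x,y,z).\end{aligned}$$
For the last statement, choose $X$ and a surjection $H\to B$, pull the form back to $H$, and apply Lemma 2.2. ∎

**Theorem 3.2.** Let $f:H^3\to M$ be the universal Buchsteiner form on $H$, and define $g$ by (3.2). Then $E=F\ltimes_gM$ is the free Buchsteiner loop on the elements $(t_i,0)$. If $f$ is instead the universal symmetric form on $H$, the same construction gives the free CC loop.

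*Proof.* In either case $E$ lies in the relevant variety, by Theorem 3.1 and Lemma 2.2. Let $\Phi$ be the free loop of that variety on $X$, and let $\alpha:\Phi\to E$ send the free generators to the $(t_i,0)$.

The variety contains all groups, so $\Phi/A(\Phi)$ is the free group on $X$. Hence $\alpha$ induces an isomorphism $\Phi/A(\Phi)\to F=E/M$.

By Proposition 2.1, $\Phi/N(\Phi)$ is an abelian quotient of $F$. The associator map of $\Phi$ therefore pulls back to a Buchsteiner (respectively symmetric) form on $H$. Universality gives a homomorphism $\beta:M\to A(\Phi)$ that sends each $f(x,y,z)$ to the corresponding associator of $\Phi$. The homomorphism $\alpha$ sends that associator back to $f(x,y,z)$.

These elements generate the groups $M$ and $A(\Phi)$, so $\alpha$ restricts to an isomorphism $A(\Phi)\to M$. It is also an isomorphism on the quotients, and is therefore bijective. ∎

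Thus the derivation rule and (1.1) imply every relation among associators and their conjugates that holds in all Buchsteiner loops.

We shall use freeness in the following way. Let $L=G\ltimes_{g_0}A_0$ be a loop of the variety, built as in Lemma 2.2 from a form $f_0$ on $B_0$. Every homomorphism $\phi:H\to B_0$ lifts to a loop homomorphism $E\to L$, by choosing preimages of the $\phi(t_i)$. The lift preserves associators and the action, so its restriction to $M$ is
$$\phi_*:\ h\,f(x,y,z)\longmapsto\phi(h)\,f_0(\phi x,\phi y,\phi z).\tag{3.3}$$

## 4. Three test loops

Let $K$ be a commutative ring and $\theta$ a ring derivation of $K$, possibly zero. For units $x,y$ put $q(y)=y-1-\theta y$ and $g(x,y)=(x-1)q(y)$. Then
$$\delta g(x,y,z)=(x-1)\bigl(yq(z)+zq(y)-q(yz)\bigr)=(x-1)(y-1)(z-1).\tag{4.1}$$

Next, let $\lambda:G\to\mathbb F_2$ be a homomorphism and $p:G\to\mathbb F_2$ a map with $p(1)=0$. For the trivial action on $\mathbb F_2$,
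$$\begin{aligned}\delta\bigl(p(x)\lambda(y)\bigr)&=\bigl(p(xy)+p(x)+p(y)\bigr)\lambda(z),\\ \delta\bigl(\lambda(x)p(y)\bigr)&=\lambda(x)\bigl(p(yz)+p(y)+p(z)\bigr).\end{aligned}\tag{4.2}$$

**The loops $W(K)$.** Put $W(K)=K^\times\ltimes_gK$ with $g(x,y)=(x-1)(y-1)$. By (4.1), this is a CC loop with associator $(x-1)(y-1)(z-1)$. Over fields, examples of this kind are classical [Be, GR].

For $K=\mathbb Z$ we have $x(x-1)=-(x-1)$ for both units $x$. So (1.1) holds and $W(\mathbb Z)$ is Buchsteiner. It satisfies (II) and (III), but no identity (I).

**The loop $L_{32}$.** Let $G$ be the set $\mathbb F_2^4$ with the group law
$$xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3,\ x_4+y_4+x_1y_2).$$
Put $L_{32}=G\ltimes_g\mathbb F_2$, where $g(x,y)=x_3y_4+x_1x_2y_3+x_2y_1y_3$. By (4.2),
$$\begin{aligned}\delta g&=x_3y_1z_2+(x_1y_2+x_2y_1)z_3+x_2(y_1z_3+y_3z_1)\\&=x_1y_2z_3+x_2y_3z_1+x_3y_1z_2.\end{aligned}\tag{4.3}$$
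This is a cyclically invariant trilinear form on $\mathbb F_2^3$, hence a Buchsteiner form. So $L_{32}$ is Buchsteiner. It satisfies (I) with $m=2$ and (II), but not (III).

**The loop $L_{64}$.** Let $K=\mathbb F_2[\xi,\eta]/(\xi^4,\eta^2)$, with maximal ideal $\mathfrak m=(\xi,\eta)$. Let $\theta$ be the derivation that multiplies each monomial by its degree. The ideal $\mathfrak m^3$ has basis $\xi^3,\ \xi^2\eta,\ \omega=\xi^3\eta$, and $\mathfrak m\omega=0$.

Let $B_0=\langle1+\xi,1+\eta\rangle\cong C_4\times C_2$. Write its elements as $x=(1+\xi)^{x_1+2x_3}(1+\eta)^{x_2}$ with $x_i\in\{0,1\}$. Modulo 2, the coordinates $x_1,x_2$ are homomorphisms and $(xy)_3=x_3+y_3+x_1y_1$. Put
$$L_{64}=B_0\ltimes_g\mathfrak m^3,\qquad g(x,y)=(x-1)(y-1-\theta y)+(x_1y_1y_2+x_3y_2)\,\omega .$$
The values of $g$ lie in $\mathfrak m^3$ because $y-1-\theta y\in\mathfrak m^2$. By (4.1) and (4.2), $\delta g$ is the form
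$$f_0(x,y,z)=(x-1)(y-1)(z-1)+x_1y_2z_1\,\omega .$$
Since $x^2-1=x_1\xi^2$, we have
$$f_0(x^2,y,z)=(x^2-1)(y-1)(z-1)=x_1(y_1z_2+y_2z_1)\,\omega.\tag{4.4}$$
Therefore
$$xf_0(x,y,z)+f_0(y,z,x)=(x^2-1)(y-1)(z-1)+(x_1y_2z_1+y_1z_2x_1)\,\omega=0 .$$
So $L_{64}$ is Buchsteiner. It satisfies (I) with $m=2$ and (III), but not (II).

Non-CC Buchsteiner loops of orders 32 and 64 were already known [DK1, CDK]. The presentations above make our proofs independent of those constructions.

## 5. Identities of Buchsteiner forms

**Lemma 5.1.** For any form, $d\langle a,b,c\rangle$ is symmetric in $a,b,c,d\in I_B$.

*Proof.* We have $d\langle a,b,c\rangle=\langle da,b,c\rangle=a\langle d,b,c\rangle$. In the same way $d$ can be exchanged with $b$ or with $c$. These three transpositions generate the symmetric group on four letters. ∎

Now let $f$ be a Buchsteiner form on $B$ whose values span $A$. Put
$$\begin{aligned}s(x,y,z)&=f(x^2,y,z),\\ r(x,y,z)&=f(x,y,z)-f(z,y,x),\\ w(x,y)&=f(x,x,y)-f(x,y,y).\end{aligned}$$
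Let $S$ be the span of the values of $s$. Let $\Delta$ be the span of all differences $f(x_1,x_2,x_3)-f(x_{\sigma1},x_{\sigma2},x_{\sigma3})$, where $\sigma$ is a permutation.

**Lemma 5.2.**

(a) $I_B\Delta=0$ and $2\Delta=0$. The values of $s$ and $r$ span $\Delta$.

(b) Squares in $B$ act trivially on $A$.

(c) The map $s$ is a homomorphism in each variable, and
$$s(x,y,z)=s(x,z,y),\qquad s(x,y,y)=0,\qquad s(x,y,z)+s(y,z,x)+s(z,x,y)=0 .$$
In particular $B^4\le\operatorname{rad}f$.

(d) The map $r$ is alternating and is a homomorphism in each variable.

(e) $2w(x,y)=0$ and $(z-1)w(x,y)=s(z,x,y)$.

*Proof.* (a) Lemma 5.1 gives $I_B\Delta=0$. Applying (1.1) three times gives
$$(1+xyz)f(x,y,z)=0.\tag{5.1}$$
So $1+xyz$ kills the value of $f$ at every permutation of $(x,y,z)$. It acts as $2$ on a difference of two such values, whence $2\Delta=0$. Next,
$$s(x,y,z)=(1+x)f(x,y,z)=f(x,y,z)-f(y,z,x).\tag{5.2}$$
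A 3-cycle and a transposition generate all permutations of three letters, so the values of $s$ and $r$ span $\Delta$.

(b) By Lemma 5.1 and (a), $(h^2-1)f(x,y,z)=(x-1)s(h,y,z)=0$.

(c) The derivation rule and (a) show that $s$ is a homomorphism in each variable. Hence $f(x^4,y,z)=2s(x,y,z)=0$.

Put $e=f(x,y,z)$. By (a), $1+h$ kills $\Delta$ for every $h\in B$. So (5.2) gives
$$s(x,y,z)=s(x,z,y)=(1+x)e,\quad s(y,z,x)=(1+y)e,\quad s(z,x,y)=(1+z)e.\tag{5.3}$$
Apply $1+xyz=(1+x)-x(1+y)+xy(1+z)$ to $e$. By (5.1), (5.3) and (a), this gives the three-term relation. Putting $z=y$ in that relation gives $s(x,y,y)=0$.

(d) The map $r$ is a form with values in the trivial module $\Delta$, so it is a homomorphism in each variable. Clearly $r(x,y,x)=0$, and $r(x,y,y)=s(x,y,y)=0$ by (5.2). Hence $r$ is alternating.

(e) By (5.3) and (c), $(1+y)f(x,x,y)=0=(1+x)f(x,y,y)$. With Lemma 5.1 this gives
$$-2f(x,x,y)=(y-1)f(x,x,y)=(x-1)f(x,y,y)=-2f(x,y,y).$$
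Finally, by Lemma 5.1, (5.3) and (c),
$$(z-1)w(x,y)=(x-1)e-(y-1)e=s(x,y,z)-s(y,z,x)=s(z,x,y).\qquad∎$$

For associators in Buchsteiner loops, these identities are essentially contained in [CDK, CD1, DK1]. Drápal and Kinyon ask, after Proposition 2.1 of [DK1], whether (a) and (b) follow from the formal associator rules alone. The proof above shows that they do.

## 6. A basis of the universal module

In Sections 6–8, $H$ is free abelian on $\{t_i:i\in X\}$ with $X$ linearly ordered, $M=M(H)$, and $E$ is the free Buchsteiner loop of Theorem 3.2. We write $s_{ijk}=s(t_i,t_j,t_k)$, and similarly $r_{ijk}$ and $w_{ij}$.

For a finite nonempty set $P=\{i_1<\dots<i_k\}\subseteq X$ put
$$m_P=\begin{cases}f(t_{i_1},t_{i_1},t_{i_1})&\text{if }k=1,\\ f(t_{i_1},t_{i_1},t_{i_2})&\text{if }k=2,\\ u_{i_4}\cdots u_{i_k}\,f(t_{i_1},t_{i_2},t_{i_3})&\text{if }k\ge3.\end{cases}$$
Let $T$ be the span of $\Delta$ and the elements $w_{ij}$ with $i<j$. By Lemma 5.2, $T$ is a submodule, $2T=0$ and $IT\subseteq S$.

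**Theorem 6.1.** We have $M=T\oplus\bigoplus_P\mathbb Zm_P$, and each $m_P$ has infinite order. The following elements form an $\mathbb F_2$-basis of $T$:
$$w_{ij}\ \ (i<j),\qquad s_{iij}\ \ (i\ne j),\qquad r_{ijk},\ s_{ijk},\ s_{jik}\ \ (i<j<k).\tag{6.1}$$
Every nonzero element of $M$ has a nontrivial image under some homomorphism from $E$ to $W(\mathbb Z)$, $L_{32}$ or $L_{64}$.

*Proof.* **Spanning.** By Lemma 5.2(c), the listed values of $s$ span $S$. By parts (a) and (d), the list (6.1) spans $T$.

The $u_i$ generate the ideal $I$, and $t_i^{-1}$ acts on $M$ as $t_i=1+u_i$. So $M$ is additively spanned by the elements
$$u_{i_4}\cdots u_{i_k}\langle u_{i_1},u_{i_2},u_{i_3}\rangle,$$
with $k\ge3$ and arbitrary indices. By Lemma 5.1 and the inclusion $\Delta\subseteq T$, the class of this element modulo $T$ depends only on the monomial $\nu=u_{i_1}\cdots u_{i_k}$. Denote this class by $[\nu]$.

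By (5.2), $(2+u_i)\langle u_i,u_j,u_k\rangle=s_{ijk}\in T$. Hence $[u_i^2\nu]=-2[u_i\nu]$ whenever $\deg\nu\ge2$. So $M/T$ is spanned by the classes of the monomials of degree 3 and of the squarefree monomials of higher degree. Also $[u_i^2u_j]=[u_iu_j^2]$, because $w_{ij}\in T$. Therefore the $m_P$ span $M/T$.

**Independence and separation.** We use three families of maps (3.3), which we call tests. Let $\varepsilon_i:H\to\mathbb F_2$ give the exponent of $t_i$ modulo 2. Take an expression
$$e=\sum_Pn_Pm_P+\tau,$$
where $n_P\in\mathbb Z$ and $\tau$ is an $\mathbb F_2$-combination of (6.1). Suppose that all tests vanish on $e$. We show that all its coefficients vanish, which proves both remaining assertions.

*(a) Tests in $W(\mathbb Z)$.* For a finite nonempty $P$, send $t_i$ to $-1$ if $i\in P$ and to $1$ otherwise. The resulting map $M\to\mathbb Z$ kills $T$, and it is nonzero on $m_{P'}$ exactly when $P'\subseteq P$. If some $n_P$ were nonzero, the test for an inclusion-minimal such $P$ would be nonzero on $e$. So all $n_P$ vanish.

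*(b) Tests in $L_{32}$.* Pull back (4.3) along $(\varepsilon_i,\varepsilon_j,\varepsilon_k):H\to\mathbb F_2^3$, where $i\le j<k$. The resulting map kills $S$. On a triple of generators, the form has value 1 exactly when the indices are a cyclic shift of $(i,j,k)$.

If $i<j$, the only element of (6.1) with nonzero image is therefore $r_{ijk}$. If $i=j$, the only one is $w_{ik}$. So the coefficients of all the elements $r_{ijk}$ and $w_{ij}$ vanish.

*(c) Tests in $L_{64}$.* Given homomorphisms $\lambda,\mu:H\to\mathbb F_2$, send $t_l$ to $(1+\xi)^{\lambda(t_l)}(1+\eta)^{\mu(t_l)}$, with exponents in $\{0,1\}$. By (4.4),
$$s(x,y,z)\longmapsto\lambda(x)\bigl(\lambda(y)\mu(z)+\mu(y)\lambda(z)\bigr)\,\omega .$$
For $(\lambda,\mu)=(\varepsilon_i,\varepsilon_j)$ with $i\neq j$, the only listed value of $s$ with nonzero image is $s_{iij}$. So these coefficients vanish, and only values with three distinct indices remain.

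Let $i<j<k$. Among the remaining values, the pair $(\varepsilon_i+\varepsilon_k,\varepsilon_j)$ detects only $s_{ijk}$, and the pair $(\varepsilon_j+\varepsilon_k,\varepsilon_i)$ detects only $s_{jik}$. So all coefficients vanish. ∎

**Corollary 6.2.** The elements of $M$ fixed by $H$ are exactly those of $\Delta$. If $|X|=n$, then
$$\dim_{\mathbb F_2}T=(n+1)\binom n2,\qquad \dim_{\mathbb F_2}\Delta=n\binom n2 .$$

*Proof.* The subgroup $\Delta$ is fixed, by Lemma 5.2(a). Conversely, let $e$ be fixed. Its image under any test (a) is an integer equal to its own negative, so $e\in T$. Write $e\equiv\sum_{i<j}c_{ij}w_{ij}\pmod\Delta$. By Lemma 5.2(e),
$$0=u_ke=\sum_{i<j}c_{ij}s_{kij}\qquad\text{for every }k.$$
For $k<l$, the coefficient of the basis element $s_{kkl}$ in this sum is $c_{kl}$. Hence $e\in\Delta$.

The list (6.1) has $3\binom n2+3\binom n3=(n+1)\binom n2$ elements. Removing the $w_{ij}$ leaves a basis of $\Delta$. ∎

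## 7. Proofs of Theorems A and B

**Proof of Theorem A.** (1) Let $B=Q/N(Q)$ with $Q$ Buchsteiner. By Proposition 2.1, $B$ is abelian and the associator is a Buchsteiner form on $B$. Its radical is trivial, by the definition of the nucleus. So $B^4=1$ by Lemma 5.2(c). If $B=\langle t\rangle$ is cyclic, then $s(t,t,t)=0$ forces $s=0$, and hence $B^2=1$. Thus $B\not\cong C_4$.

Conversely, let $B$ be abelian with $B^4=1$ and $B\not\cong C_4$. By Prüfer's theorem, $B$ is a direct sum of cyclic groups $\langle b_i\rangle$ of orders 2 and 4. For each $x\neq1$ in $B$ we choose a module $A_x$ and a map $g_x:B^2\to A_x$ such that $\delta g_x$ is a Buchsteiner form whose radical does not contain $x$.

* If $x\notin B^2$, choose a homomorphism $B\to\{\pm1\}$ sending $x$ to $-1$. Pull back the module and the map $g$ of $W(\mathbb Z)$, and reduce modulo 16. The resulting form has value $-8\neq0$ at $(x,x,x)$.
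* If $x=y^2$, some $b_i$ of order 4 has odd exponent in $y$. Since $B\not\cong C_4$, there is another generator $b_j$. Send $b_i$ to $1+\xi$, $b_j$ to $1+\eta$, and the other generators to $1$. Pull back the module and the map $g$ of $L_{64}$. By (4.4), the resulting form has value $\omega$ at $(x,b_i,b_j)$.

Let $A=\prod_xA_x$ and $g=(g_x)_x$. By Lemma 2.2, $Q=B\ltimes_gA$ is Buchsteiner and $Q/N(Q)\cong B$. It has 2-power order when $B$ is finite.

(2) If $Q/N(Q)=B$, the associator is a Buchsteiner form with trivial radical whose values span $A(Q)$. By universality it is the image of $f$ in some quotient $M(B)/U$. Triviality of the radical is exactly the stated condition on $U$. Conversely, Theorem 3.1 realizes every such quotient. By (1), some submodule $U$ satisfies the condition, and hence so does $U=0$.

(3) Take $|X|=n$ and a subset $Y\subseteq X$ of size $b$. Write $B=H/H_0$, where $H_0$ is generated by the $t_i^2$ with $i\in Y$ and the $t_i^4$ with $i\notin Y$. Let $S_Y$ be the span of all $s_{ijk}$ with $i\in Y$. It is a submodule, since $IS=0$.

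By Lemma 5.2, $H_0$ acts trivially on $M$ and lies in the radical of $f\bmod S_Y$. So this form descends to $B$. Conversely, every Buchsteiner form on $B$ pulls back to $H$, and the induced map on $M$ kills $S_Y$. Hence $M(B)\cong M/S_Y$.

We compute $\dim S_Y$ from the basis (6.1). The elements $s_{iij}$ with $i\in Y$ contribute $b(n-1)$. For a three-element set $P=\{i,j,k\}$, the elements $s_{ijk},s_{jik},s_{kij}$ are the three nonzero vectors of a plane over $\mathbb F_2$. So $P$ contributes $\min(|P\cap Y|,2)$. In total,
$$\dim S_Y=b(n-1)+b\binom{n-1}2-\binom b3=b\binom n2-\binom b3 .$$
Subtracting this from $\dim T=(n+1)\binom n2$ gives $(a+1)\binom n2+\binom b3$. There are $2^n-1$ elements $m_P$, so the formula follows from Theorem 6.1. ∎

**Proof of Theorem B.** By Theorem 6.1, $E$ embeds in a direct product of $F$ and copies of $W(\mathbb Z)$, $L_{32}$ and $L_{64}$. Free groups are residually finite 2-groups, and $W(\mathbb Z)$ embeds in the product of its quotients $\{\pm1\}\ltimes_g\mathbb Z/2^k$. This gives the embedding.

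Now let $2\le n<\infty$. We have $A(E_n)=M$, whose structure is given by Theorem 6.1 and Corollary 6.2. The case $Y=\emptyset$ above shows that $M=M(C_4^n)$, and Theorem A(2) then gives $\operatorname{rad}f=H^4$. So $E_n/N(E_n)\cong C_4^n$.

The group $N(E_n)$ contains $M$ in its centre, and $N(E_n)/M$ has index $4^n$ in $F$. By Schreier's formula this quotient is free of rank $1+4^n(n-1)$. A central extension with free quotient is a direct product.

Finally, $F$ has trivial centre, so $Z(E_n)$ consists of the elements of $M$ fixed by $H$. Corollary 6.2 completes the proof. ∎

## 8. Proof of Theorem C

An identity $p=q$ holds in all Buchsteiner loops exactly when $q\backslash p$, evaluated at the free generators, is trivial in $E$.

**(1)** The equivalence follows from the embedding of $E$ in a product of $F$ and copies of the three test loops. Groups satisfy (I), (II) and (III). If $W(\mathbb Z)$, $L_{64}$ or $L_{32}$ is omitted, the other two loops satisfy (I) with $m=2$, (II) or (III), respectively. In each case the omitted loop violates that identity.

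**(2)** Evaluate a term of length $\ell$ in $n\le\ell$ variables in $E_n$, using (2.1) and (2.2). Store the first coordinate as a group word, of length at most $\ell$. Store the second as a formal sum of terms $\pm hf(x,y,z)$, with $h,x,y,z\in H$ given by exponent vectors.

For a word $y$ of length at most $\ell$, the elements $q_i(y)$ together involve at most $2\ell$ signed monomials, counted with multiplicity. Each $q_i(y)$ has augmentation zero, so each monomial $h$ in it may be replaced by $h-1$. Thus (3.2) expresses $g(x,y)$ as a signed sum of at most $2\ell$ values of $f$.

Each loop operation therefore multiplies the stored terms by signed elements of $H$ and adds $O(\ell)$ new terms. The final sum $e$ has $O(\ell^2)$ terms, and all exponents are $O(\ell^2)$.

The first coordinate is tested by free reduction. By the proof of Theorem 6.1, $e=0$ if and only if the tests (a), (b) and (c) used there vanish on $e$. There are $O(n^3)$ tests of types (b) and (c), and each is evaluated term by term.

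Characters separate the elements of $\mathbb Z[H/H^2]$. So the tests (a) all vanish exactly when
$$\sum\pm h(x-1)(y-1)(z-1)=0\quad\text{in }\mathbb Z[H/H^2],$$
where the sum runs over the terms of $e$. This is checked by expanding and collecting $O(\ell^2)$ group elements. The whole procedure takes polynomial time.

**(3)** Let $X=\{1,2,\dots\}$, and let $\mathcal V$ be a variety of Buchsteiner loops containing all groups. Let $U$ be the intersection of the kernels of all homomorphisms from $E$ to loops in $\mathcal V$. Since $F\in\mathcal V$, the normal subloop $U$ is a submodule of $M$. By (3.3) with $L=E$, it is invariant under the *substitutions* $\phi_*$, for all endomorphisms $\phi$ of $H$.

Suppose that $\mathcal V$ is proper, so that $U\neq0$. The tests (c) separate the elements of $S$, and each of them factors through a substitution with $\phi(H)\le\langle t_1,t_2\rangle$. Hence:

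$(*)$ Every nonzero element of $S$ stays nonzero under some substitution with $\phi(H)\le\langle t_1,t_2\rangle$.

*Case 1: $U\not\subseteq T$.* Doubling an element of $U\setminus T$ gives a nonzero element $\sum n_Pm_P\in U$. Choose $P$ minimal with $n_P\ne0$. Substitute $t_1$ for $t_i$ when $i\in P$, and $1$ otherwise. Since $s_{111}=0$, the element $u_1$ acts on $f(t_1,t_1,t_1)$ as $-2$. We therefore obtain $c\,f(t_1,t_1,t_1)\in U$ for an integer $c\ne0$.

On $M$ we have $u_1^2=4-2(1+t_1)$. By Lemma 5.1 and (5.2), $U$ contains
$$c\,u_2u_3f(t_1,t_1,t_1)=c\,u_1^2f(t_1,t_2,t_3)=4c\,f(t_1,t_2,t_3).$$
So (I) holds.

*Case 2: $U\cap S\neq0$.* By $(*)$, $U$ contains one of
$$s(t_1,t_1,t_2),\qquad s(t_2,t_2,t_1),\qquad s_{112}+s_{221}=s(t_1t_2,t_1t_2,t_2).$$
Each has the form $s(a,a,b)$, where $a,b$ are part of a basis of $H$. Hence $s(x,x,z)\in U$ for all $x,z\in H$.

Expanding $s(xy,xy,z)$ gives $s(x,y,z)\equiv s(y,x,z)\pmod U$, so $s$ is symmetric modulo $U$. The three-term relation of Lemma 5.2(c) now gives $s=3s\equiv0$. So (II) holds.

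*Case 3: $U\subseteq T$ and $U\cap S=0$.* Then $IU\subseteq U\cap S=0$, so $U\subseteq\Delta$ by Corollary 6.2. A nonzero element of $U$ must involve some $r_{ijk}$. Substituting $1$ for all other generators gives $r_{ijk}+e'\in U$ with $e'\in S$.

A substitution with $\phi(H)\le\langle t_1,t_2\rangle$ kills $r_{ijk}$, because $r$ is alternating. It therefore sends $e'$ into $U\cap S=0$. By $(*)$, $e'=0$. So $r_{ijk}\in U$, and (III) holds.

**(4)** Define $U$ as in (3). It suffices to show that $U$ is generated by finitely many elements under the module operations and substitutions. These elements, together with the Buchsteiner law, then define $\mathcal V$.

Let $M_P$ be the span of those basis elements of Theorem 6.1 whose set of indices is exactly $P$. The substitution $t_i\mapsto1$ is zero on $M_P$ if $i\in P$, and is the identity on $M_P$ otherwise. Hence $U=\bigoplus_P(U\cap M_P)$. Renaming variables shows that $U$ is generated by the groups $U_k=U\cap M_{\{1,\dots,k\}}$, each of which is finitely generated.

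For $k\ge4$ we have $U_k=J_k\,m_{\{1,\dots,k\}}$ for an ideal $J_k$ of $\mathbb Z$. Since $u_{k+1}m_{\{1,\dots,k\}}=m_{\{1,\dots,k+1\}}$, the ideals $J_k$ increase, and so they stabilize. Thus $U_{k+1}=u_{k+1}U_k$ for all large $k$, and finitely many of the $U_k$ generate $U$. ∎

## 9. Proof of Theorem D

We claim that $(x-1)(y-1)(z-1)\in I^3$ is the universal symmetric form on $H$. This is a case of the classical fact that the symmetric powers of an ideal generated by a regular sequence equal its ordinary powers. Here is a direct proof.

Let $R_0=\mathbb Z[u_i:i\in X]$, and let $I_0$ be its ideal generated by the $u_i$. The monomials of degree at least 3 form a $\mathbb Z$-basis of $I_0^3$. Given a symmetric form with values in $A$, define
$$\psi(u_{i_1}\cdots u_{i_k})=u_{i_4}\cdots u_{i_k}\langle u_{i_1},u_{i_2},u_{i_3}\rangle .$$
By symmetry and Lemma 5.1, this does not depend on the order of the factors. So it defines an $R_0$-linear map $I_0^3\to A$.

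The module $I^3$ is obtained from $I_0^3$ by inverting the $t_i$, which act invertibly on $A$. Hence $\psi$ extends uniquely to an $R$-linear map $I^3\to A$. The trilinear maps $\psi(abc)$ and $\langle a,b,c\rangle$ agree on the generators $u_i$, so they agree everywhere. Since the products $abc$ generate $I^3$, this proves the claim.

For this form, (3.2) becomes
$$g(x,y)=(x-1)\sum_i(\partial_iy-D_iy)u_i=(x-1)\Bigl(y-1-\sum_iu_iD_iy\Bigr).$$
Theorem 3.2 now gives the stated description of the free CC loop.

By (3.3), the homomorphism to $W(K)$ that sends $(t_i,0)$ to $(\alpha_i,0)$ restricts on $I^3$ to evaluation at $t_i=\alpha_i$. A nonzero Laurent polynomial is nonzero at some point with positive integer coordinates. Its value there is also nonzero modulo every sufficiently large prime $p$.

So each nontrivial element of the free CC loop either survives in $F$, or survives both in $W(\mathbb Q)$ and in some $W(\mathbb F_p)$. This proves the statement about identities. Since $F$ is residually finite, it also proves residual finiteness.

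Finally, the algorithm in the proof of Theorem C(2) applies with a single test for the second coordinate: whether $\sum\pm h(x-1)(y-1)(z-1)$ is zero in $\mathbb ZH$. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[Ba] A. S. Basarab, A class of LK-loops (in Russian), *Mat. Issled.* 120 (1991).

[Be] V. D. Belousov, *Foundations of the Theory of Quasigroups and Loops* (in Russian), Nauka, Moscow, 1967.

[CD1] P. Csörgő and A. Drápal, On loops rich in automorphisms that are abelian modulo the nucleus, *Forum Math.* 21 (2009).

[CD2] P. Csörgő and A. Drápal, Buchsteiner loops and conjugacy closedness, *Comm. Algebra* 38 (2010).

[CDK] P. Csörgő, A. Drápal and M. K. Kinyon, Buchsteiner loops, arXiv:0708.2358.

[DK1] A. Drápal and M. Kinyon, Buchsteiner loops: associators and constructions, arXiv:0812.0412.

[DK2] A. Drápal and M. Kinyon, Normality, nuclear squares and Osborn identities, *Comment. Math. Univ. Carolin.* 61 (2020), 481–500.

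[Dr] A. Drápal, problem posed in the Problem Session of the 3rd Mile High Conference on Nonassociative Mathematics, 16 August 2013.

[EM] S. Eilenberg and S. MacLane, Algebraic cohomology groups and loops, *Duke Math. J.* 14 (1947), 435–463.

[Fo] R. H. Fox, Free differential calculus I, *Ann. of Math.* 57 (1953), 547–560.

[GR] E. G. Goodaire and D. A. Robinson, A class of loops which are isomorphic to all loop isotopes, *Canad. J. Math.* 34 (1982), 662–672.

[KK] M. K. Kinyon and K. Kunen, Power-associative, conjugacy closed loops, arXiv:math/0507278.

[KKP] M. K. Kinyon, K. Kunen and J. D. Phillips, Diassociativity in conjugacy closed loops, arXiv:math/0209279.
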